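\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ccobar}{\hat\Omega C}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\AW}{AW}

\title[The cobar construction as a deformation retract]
{The cobar construction as a deformation retract: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hess and Tonks that the extended
cobar construction of a $0$-reduced simplicial set is a natural strong
deformation retract of the chains on its Kan loop group, with
multiplicative inclusion and retraction. The retraction comes from a
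homomorphism of simplicial groups, so that it is a map of differential
graded algebras for formal reasons. The homotopy comes from the fact that
the loop group commutes with d\'ecalage.
\end{abstract}

\maketitle

\section*{Introduction}

The loop space homology of a $1$-reduced simplicial set $X$ can be computed
from Adams' cobar construction $\Omega CX$ \cite{adams}, or from the much
larger algebra $CGX$ of normalised chains on Kan's loop group \cite{kan}.
Szczarba \cite{szczarba} gave formulae for a homomorphism $\phi$ from the
first algebra to the second. Hess and Tonks \cite{ht} introduced an extended
cobar construction $\ccobar X$ for $0$-reduced $X$, equal to $\Omega CX$ when
$X$ is $1$-reduced, found a map $\psi$ in the opposite direction, and proved
the following.

\begin{maintheorem}
Let $X$ be a $0$-reduced simplicial set. The Szczarba map
$\phi:\ccobar X\to CGX$ and the Hess--Tonks map $\psi:CGX\to\ccobar X$ are
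natural homomorphisms of differential graded algebras, and there is a natural
map $\Phi:CGX\to CGX$ of degree $1$ such that
\[
\psi\phi=\Id,\qquad \partial\Phi+\Phi\partial=\phi\psi-\Id .
\]
\end{maintheorem}

The proof in \cite{ht} works with words in the free groups $(GX)_n$. There
$\psi$ is defined by recursion on degree and word length, and three separate
double inductions show that it respects degeneracies, differentials and
products. The homotopy is then built word by word, using a contraction for
the loop group of an infinite wedge of simplices. The proof given here has
none of these steps. Beyond the definitions, it uses only the standard
properties of the shuffle and Alexander--Whitney maps.

Parts of the theorem have been revisited since. Minichiello, Rivera and
Zeinalian \cite{mrz} deduce from the homotopy theory of simplicial categories
that $\phi$ is a quasi-isomorphism, which does not in itself provide a
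multiplicative retraction or a natural homotopy. H\"ormann \cite{hormann}
obtains a map in the direction of $\psi$ by inverting an
$A_\infty$-morphism, and leaves its detailed comparison with $\psi$ open.
We know of no proof of the whole statement other than the original one.

In the first section we construct $\phi$ from maps of cubes into $GX$. This
description is not new: it goes back to Hinich \cite{hinich} and was related
to Szczarba's operators in \cite{mrz,mrz2} and by Franz \cite{franz}. We
include a direct proof, so that none of Szczarba's identities is assumed.

The second section contains the main simplification. Each vertex $a$ of a
simplex $x$ determines an invertible cochain $u_a$ with values in
$\ccobar X$, and all these cochains solve the same equation $\delta u=-ut$.
Hence $u_1u_0^{-1}$ is a cycle. The assignment $x\mapsto u_1u_0^{-1}$ is a
twisting function, and $\psi$ is read off from the corresponding
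homomorphism on $GX$.

In the third section we observe that shifting $GX$ down by one dimension
gives the loop group of another $0$-reduced simplicial set. This yields a
one-line recursion for $\Phi$, every ingredient of which is natural. The
method is the cotriple form of acyclic models due to Barr and Beck
\cite{bb}, and is close to the derived operators of Eilenberg and Mac\,Lane
\cite{em}.

\section{Preliminaries}

\subsection{Simplicial conventions}

Let $\Delta[a,m]$ be the nerve of $\{a<\dots<m\}$. Its $k$-simplices are the
weakly increasing sequences $c=(c_0,\dots,c_k)$, which we also regard as maps
$\Delta[0,k]\to\Delta[a,m]$. For $x\in X_m$ we write $x_c\in X_k$ for the
result of applying to $x$ the simplicial operator given by $c$, and we
abbreviate $(a,c_0,\dots,c_k)$ to $(a,c)$.

We write $CK$ for the normalised integral chains on a simplicial set $K$. The
shuffle map $\nabla:CK\otimes CL\to C(K\times L)$, also written $\times$, and
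the Alexander--Whitney map
\[
\AW:C(K\times L)\to CK\otimes CL,\qquad
\AW(y,z)=\sum_{i=0}^n y_{(0,\dots,i)}\otimes z_{(i,\dots,n)},
\]
are natural chain maps. They are associative and unital, and
$\AW\nabla=\Id$ \cite{em}. They make $CK$ a differential graded coalgebra,
and they make $CG$ a differential graded algebra, with product
$C\mu\circ\nabla$, when $G$ is a simplicial group with multiplication $\mu$.

From now on $X$ is $0$-reduced, that is, it has exactly one vertex.

\subsection{The extended cobar construction}

The algebra $\Omega CX$ is free on generators $s^{-1}x$ of degree $n$, one for
each nondegenerate $x\in X_{n+1}$, $n\ge0$. Put $s^{-1}x=0$ if $x$ is
degenerate or is the vertex. The differential satisfies
\[
\partial s^{-1}x=-\sum_{r=0}^{n+1}(-1)^r s^{-1}d_rx
+\sum_{r=1}^{n}(-1)^r s^{-1}x_{(0,\dots,r)}\cdot s^{-1}x_{(r,\dots,n+1)}
\]
for every $x\in X_{n+1}$, degenerate or not. Set $[x]=1+s^{-1}x$ if $n=0$, and
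$[x]=s^{-1}x$ if $n\geq1$. This absorbs the two outer faces into the second
sum, and gives
\begin{equation}\label{eq:cobar}
\partial[x]=\sum_{r=1}^n(-1)^{r-1}
\bigl([d_rx]-[x_{(0,\dots,r)}]\,[x_{(r,\dots,n+1)}]\bigr).
\end{equation}
The \emph{extended cobar construction} $\ccobar X$ is obtained by freely
adjoining inverses of the degree zero cycles $[x]$, $x\in X_1$. If $X$ is
$1$-reduced there is nothing to invert.

\subsection{Twisting functions and the loop group}

A \emph{twisting function} from $X$ to a simplicial group $G$ consists of maps
$\tau:X_{n+1}\to G_n$, $n\geq0$, such that
\begin{equation}\label{eq:twist}
\begin{aligned}
\tau s_0x&=1, & s_i\tau x&=\tau s_{i+1}x\quad(i\ge0),\\
d_0\tau x&=(\tau d_0x)^{-1}\,\tau d_1x,\qquad &
d_i\tau x&=\tau d_{i+1}x\quad(i\ge1).
\end{aligned}
\end{equation}
The group $(GX)_n$ is free on symbols $\tau x$ for
$x\in X_{n+1}\smallsetminus s_0X_n$, and \eqref{eq:twist} defines the
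simplicial structure of $GX$. Every twisting function $\theta$ from $X$ to $G$
is therefore of the form $\Theta\tau$ for a unique simplicial homomorphism
$\Theta:GX\to G$.

For $x\in X_m$ and $0\le a\le b\le m$ define
\[
\gamma_{ab}=\gamma^x_{ab}:\Delta[b,m]\to GX,\qquad
\gamma_{ab}(c)=(\tau x_{(a,c)})^{-1}\,\tau x_{(b,c)} .
\]
This is a simplicial map. Indeed, $c\mapsto\tau x_{(a,c)}$ commutes with all
faces and degeneracies except $d_0$, and $d_0$ produces an extra left factor
$(\tau x_c)^{-1}$, which cancels in $\gamma_{ab}$. Clearly $\gamma_{aa}=1$, and
$\gamma_{ab}\gamma_{be}=\gamma_{ae}$ on $\Delta[e,m]$, products being taken
pointwise. Also $\gamma_{ab}(c)=(\tau x_{(a,c)})^{-1}$ if $c_0=b$.

\subsection{The Szczarba map via cubes}

Let $I^n=\Delta[0,1]^n$. We identify its vertex $(z_1,\dots,z_n)$ with the set
$S=\{0,n+1\}\cup\{r\mid z_r=0\}$, so that a simplex of $I^n$ is a weakly
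decreasing sequence of such sets. For $1\le j\le n+1$ there is a simplicial
map
\[
\lambda_j:I^n\to\Delta[j,n+1],\qquad \lambda_j(S)=\min\{v\in S\mid v\ge j\}.
\]
To $x\in X_{n+1}$ we attach the simplicial map
\[
f_x=(\gamma_{01}\circ\lambda_1)\,(\gamma_{12}\circ\lambda_2)\cdots
(\gamma_{n,n+1}\circ\lambda_{n+1})\;:\;I^n\to GX .
\]

\begin{lemma}\label{lem:cube}
Let $x\in X_{n+1}$ and $1\le r\le n$.
\begin{enumerate}
\item[(a)] On the face $z_r=1$, the map $f_x$ restricts to $f_{d_rx}$.
\item[(b)] On the face $z_r=0$, identified with $I^{r-1}\times I^{n-r}$, it
restricts to $\mu\circ(f_{x_{(0,\dots,r)}}\times f_{x_{(r,\dots,n+1)}})$.
\item[(c)] If $x$ is degenerate, then $f_x$ factors through $I^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Where $r\notin S$ we have $\lambda_r=\lambda_{r+1}$. So factors $r$ and
$r+1$ merge into $\gamma_{r-1,r+1}\circ\lambda_{r+1}$, leaving the product
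that defines $f_{d_rx}$.

(b) Where $r\in S$, the value $\lambda_j(S)$ is computed in
$S\cap\{0,\dots,r\}$ for $j\le r$, and in $S\cap\{r,\dots,n+1\}$ for $j>r$.
Split the product after factor $r$.

(c) Let $x=s_ky$, and let $\rho:\{0,\dots,n+1\}\to\{0,\dots,n\}$ be the
monotone surjection with $\rho(k)=\rho(k+1)$. Then
$\gamma^x_{ab}=\gamma^y_{\rho a,\rho b}\circ\rho$, so factor $k+1$ is trivial.
For $j\ne k+1$ we have $\rho(j-1)=\rho(j)-1$ and
$\rho\lambda_j(S)=\lambda_{\rho j}(\rho S)$. Hence $f_x$ is the composite of
$S\mapsto\rho S$ with $f_y$.
\end{proof}

Let $e_n\in C_nI^n$ be the shuffle product of $n$ copies of the edge $(0,1)$.
Explicitly, $e_n=\sum_\pi\sgn(\pi)\,\sigma_\pi$, where $\pi$ runs over the
permutations of $\{1,\dots,n\}$ and
\[
\sigma_\pi=(S_0,\dots,S_n),\qquad
S_k=\{0,\dots,n+1\}\smallsetminus\{\pi(1),\dots,\pi(k)\}.
\]

\begin{proposition}\label{prop:phi}
The formula $\phi[x]=Cf_x(e_n)$, $x\in X_{n+1}$, defines a natural
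homomorphism of differential graded algebras $\phi:\ccobar X\to CGX$, which is
bijective in degree zero.
\end{proposition}

\begin{proof}
For $n=0$ the formula gives $(\tau x)^{-1}$, which is invertible, and is $1$
if $x$ is degenerate. For $n\ge1$ it gives $0$ if $x$ is degenerate, by
Lemma~\ref{lem:cube}(c), since $C_nI^{n-1}=0$. So $\phi$ is a well-defined
algebra map. Now apply $Cf_x$ to
\[
\partial e_n=\sum_{r=1}^n(-1)^{r-1}\,
e_{r-1}\times\bigl((1)-(0)\bigr)\times e_{n-r}.
\]
By Lemma~\ref{lem:cube}(a),(b) the result is the image under $\phi$ of
\eqref{eq:cobar}, so $\phi$ is a chain map. In degree zero the source and
target are the group rings of the free groups on the $[x]$ and on the
$\tau x$, for $x$ a nondegenerate edge, and $\phi[x]=(\tau x)^{-1}$.
\end{proof}

We check that this is Szczarba's map. In the conventions of
\cite[\S1.4]{ht}, that map sends $[x]$, for $x\in X_{n+1}$, to
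\begin{equation}\label{eq:sz}
\sum_i(-1)^{i_1+\dots+i_n}\,
D_{0;i}(\tau x)^{-1}\cdot D_{1;i}(\tau d_0x)^{-1}\cdots
D_{n;i}(\tau d_0^nx)^{-1}.
\end{equation}
Here $i=(i_1,\dots,i_n)$ with $0\le i_k\le n-k$. The operator $D_{0;()}$ is the
identity and, with $\bar\imath=(i_2,\dots,i_n)$, the operator $D_{j;i}$ is
\[
D'_{j;\bar\imath}\,s_0d_{i_1-j}\quad(j<i_1),\qquad
D'_{j;\bar\imath}\quad(j=i_1),\qquad
D'_{j-1;\bar\imath}\,s_0\quad(j>i_1).
\]
The derived operator $D'$ keeps the initial vertex of a simplex and applies
$D$ to the list of the other vertices.

\begin{lemma}\label{lem:sz}
The chain \eqref{eq:sz} equals $\phi[x]$.
\end{lemma}

\begin{proof}
Match $i$ with the permutation $\pi$ for which $i_k$ is the number of $l>k$
with $\pi(l)<\pi(k)$. Then $\sgn\pi=(-1)^{i_1+\dots+i_n}$ and $\pi(1)=i_1+1$.
Since $(\tau d_0^jx)^{-1}=\gamma_{j,j+1}(j+1,\dots,n+1)$ and $\gamma_{j,j+1}$
is simplicial, it suffices to prove
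\[
D_{j;i}(j+1,\dots,n+1)=\lambda_{j+1}(S_0,\dots,S_n).
\]
Both sides begin with $j+1$, which settles the case $n=0$. Let $n\geq1$. In
each of the three cases above, the rest of the left side is obtained by
applying $D_{l;\bar\imath}$ to the list of elements of $S_1$ greater than $j$,
where $l=j$ if $j\le i_1$ and $l=j-1$ otherwise. When $S_1$ is renumbered as
$\{0,\dots,n\}$, this list becomes $(l+1,\dots,n)$. By induction on $n$ the
outcome, in the original numbering, is $\lambda_{j+1}(S_1,\dots,S_n)$.
\end{proof}

\section{The retraction}

\subsection{Construction of the retraction}

For a simplicial set $K$, the cochains $\Hom(CK,\ccobar X)$ form a
differential graded algebra, contravariant in $K$, with
\[
(\alpha\beta)(y)=\sum_{i=0}^k(-1)^{i|\beta|}
\alpha(y_{(0,\dots,i)})\,\beta(y_{(i,\dots,k)}),\qquad
\delta\alpha=\partial\circ\alpha-(-1)^{|\alpha|}\alpha\circ\partial
\]
for $y\in K_k$. If $K$ is a simplex, the cochains that vanish on vertices form
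a nilpotent ideal. A cochain of degree zero is then invertible as soon as its
values on vertices are. Let $U_n$ be the group of invertible cycles of degree
zero in $\Hom(C\Delta[0,n],\ccobar X)$. Pullback makes the $U_n$ into a
simplicial group $U$.

Given $x\in X_m$ and $0\le a\le m$, define cochains $t$ on $\Delta[0,m]$ and
$u_a$ on $\Delta[a,m]$, of degrees $-1$ and $0$, by
\[
t(c)=s^{-1}x_c,\qquad u_a(c)=[x_{(a,c)}].
\]
The values of $u_a$ on vertices are among the elements inverted in
$\ccobar X$, so $u_a$ is invertible. We multiply these cochains after
restricting them to their common domain.

\begin{lemma}\label{lem:gauge}
We have $\delta u_a=-u_at$. Consequently every $u_au_b^{-1}$ is a cycle.
\end{lemma}

\begin{proof}
Both sides vanish on vertices. For $c=(c_0,\dots,c_k)$ with $k\ge1$, formula
\eqref{eq:cobar} reads
\[
\partial\bigl(u_a(c)\bigr)=\sum_{i=0}^{k-1}(-1)^i
\bigl(u_a(d_ic)-u_a(c_0,\dots,c_i)\,[x_{(c_i,\dots,c_k)}]\bigr).
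\]
Here $[x_{(c_i,\dots,c_k)}]=t(c_i,\dots,c_k)$, except for an additional
summand $1$ when $i=k-1$. That summand contributes the missing face
$(-1)^ku_a(d_kc)$. So the right side is $u_a(\partial c)-(u_at)(c)$, as
claimed. By the Leibniz rule $\delta(u_b^{-1})=tu_b^{-1}$, and therefore
$\delta(u_au_b^{-1})=-u_atu_b^{-1}+u_atu_b^{-1}=0$.
\end{proof}

For $x\in X_{n+1}$, identify $\Delta[1,n+1]$ with $\Delta[0,n]$ and put
\[
\theta x=u_1u_0^{-1}\in U_n .
\]

\begin{lemma}\label{lem:theta}
The maps $\theta$ form a twisting function from $X$ to $U$.
\end{lemma}

\begin{proof}
Directly from the definitions, for any simplex $x$ and $a\le c_0$,
\begin{equation}\label{eq:theta}
\theta x_{(a,c)}=c^*(u_{c_0}u_a^{-1}),
\end{equation}
where the cochains on the right are those of $x$. Taking $a=c_0=0$ gives
$\theta s_0x=1$. Taking $a=0$ and $c_0=1$ gives the two identities on the
right of \eqref{eq:twist}. Finally, for $x\in X_{n+1}$ and $c=(2,\dots,n+1)$,
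\[
(\theta d_0x)^{-1}\,\theta d_1x=c^*(u_1u_2^{-1}\cdot u_2u_0^{-1})
=d_0\theta x.\qedhere
\]
\end{proof}

\begin{definition}
Let $\Theta:GX\to U$ be the simplicial homomorphism with $\Theta\tau=\theta$.
For $g\in(GX)_n$ put $\psi(g)=\Theta(g)(0,\dots,n)\in(\ccobar X)_n$.
\end{definition}

\subsection{Properties of the retraction}

\begin{proposition}\label{prop:psi}
The map $\psi$ defines a natural homomorphism of differential graded algebras
$CGX\to\ccobar X$. For $g,h\in(GX)_n$ it satisfies
\begin{equation}\label{eq:mult}
\psi(gh)=\sum_{k=0}^n\psi(g_{(0,\dots,k)})\,\psi(h_{(k,\dots,n)}).
\end{equation}
\end{proposition}

\begin{proof}
As $\Theta$ is simplicial, $\psi(g_c)=\Theta(g)(c)$ for every simplex $c$ of
$\Delta[0,n]$. Now $\Theta(g)$ is a chain map defined on normalised chains, so
$\psi$ vanishes on degenerate simplices and commutes with $\partial$. As
$\Theta$ is a homomorphism, $\psi$ preserves the unit and \eqref{eq:mult}
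holds. If $M$ denotes the product of $\ccobar X$, then \eqref{eq:mult} says
that $\psi\circ C\mu=M\circ(\psi\otimes\psi)\circ\AW$. Composing with $\nabla$
and using $\AW\nabla=\Id$ shows that $\psi$ is multiplicative. Every step of
the construction is natural in $X$.
\end{proof}

\begin{proposition}\label{prop:retract}
We have $\psi\phi=\Id$.
\end{proposition}

\begin{proof}
Both maps are multiplicative, so it is enough to show for $x\in X_{n+1}$ that
\[
\psi f_x(\sigma_\pi)=\chi_\pi[x],
\]
where $\chi_\pi$ is $1$ if $\pi$ is the identity and $0$ otherwise. By
\eqref{eq:theta} we have $\psi\gamma_{01}(c)=(u_0u_1^{-1})(c)$. This proves
the case $n=0$, since $u_0(1)=[x]$ and $u_1(1)=1$.

For $n\geq1$ we use induction. Write $f_x=(\gamma_{01}\circ\lambda_1)\,f'$,
where $f'$ is the projection $I^n\to I^{n-1}$ forgetting $z_1$, followed by
$f_{d_0x}$. By \eqref{eq:mult},
\[
\psi f_x(\sigma_\pi)=\sum_{k=0}^n
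(u_0u_1^{-1})(\lambda_1S_0,\dots,\lambda_1S_k)\cdot\psi f'(S_k,\dots,S_n).
\]
The value of $\lambda_1$ changes only when the least positive element of the
set is removed. So $(\lambda_1S_0,\dots,\lambda_1S_k)$ is degenerate unless
$\pi$ fixes each of $1,\dots,k$, in which case it is $(1,\dots,k+1)$. For such
$k$ we claim that
\[
\psi f'(S_k,\dots,S_n)=\chi_\pi\,u_1(k+1,\dots,n+1).
\]
If $k=0$ both sides are zero, because $f'$ factors through $I^{n-1}$ and
$x_{(1,1,\dots,n+1)}$ is degenerate. If $k\ge1$, then $(S_k,\dots,S_n)$ is the
top simplex of the face $z_1=\dots=z_k=1$ given by the restriction of $\pi$ to
$\{k+1,\dots,n\}$. On this face $f'$ is $f_y$ with $y=x_{(1,k+1,\dots,n+1)}$,
by Lemma~\ref{lem:cube}(a), and the claim is the inductive hypothesis for $y$.
Hence
\[
\psi f_x(\sigma_\pi)=\chi_\pi\,(u_0u_1^{-1}\cdot u_1)(1,\dots,n+1)
=\chi_\pi[x].\qedhere
\]
\end{proof}

The map of Hess and Tonks \cite[\S2.1]{ht} is determined, starting from its
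values on the identity elements, by the relation in the next lemma. It
therefore coincides with our $\psi$.

\begin{lemma}\label{lem:ht}
For $x\in X_{n+1}$ and $g\in(GX)_n$,
\[
\psi(g)=\sum_{i=0}^n[x_{(0,\dots,i+1)}]\,\psi(\tau d_1^ix\cdot d_0^ig).
\]
\end{lemma}

\begin{proof}
Regard $\Theta(g)$ as a cochain on $\Delta[1,n+1]$, and put
$w=u_0^{-1}\Theta(g)$ and $c=(i+1,\dots,n+1)$. Since $d_1^ix=x_{(0,c)}$,
formula \eqref{eq:theta} gives
$\psi(\tau d_1^ix\cdot d_0^ig)=(u_{i+1}w)(c)$. This equals $w(c)$, because
$u_{i+1}(i+1,\dots,j)$ is $1$ for $j=i+1$ and $0$ for $j>i+1$. The sum is
thus $(u_0w)(1,\dots,n+1)=\psi(g)$.
\end{proof}

\section{The natural homotopy}

The d\'ecalage of $X$ is the simplicial set whose set of $n$-simplices is
$X_{n+1}$, with the operators $d_i$ and $s_i$ of $X$ for $0\le i\le n$. Let
$X'$ be the $0$-reduced simplicial set obtained from it by collapsing the
$0$-skeleton to a point. Since $X$ has only one vertex, the unused faces
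$d_{n+1}:X_{n+1}\to X_n$ induce a natural simplicial map $\epsilon:X'\to X$.

\begin{lemma}\label{lem:dec}
There is a natural identification $(GX')_n=(GX)_{n+1}$, $n\ge0$. Under it the
operators $d_i$ and $s_i$, $0\le i\le n$, agree on the two sides, and
$G\epsilon$ becomes $d_{n+1}$.
\end{lemma}

\begin{proof}
In positive dimensions the collapsed simplices lie in the image of $s_0$. So
both groups are free on the symbols $\tau x$ with
$x\in X_{n+2}\smallsetminus s_0X_{n+1}$, and the operators in question are
given by the same formulae \eqref{eq:twist}. Lastly,
$G\epsilon(\tau x)=\tau d_{n+2}x=d_{n+1}\tau x$.
\end{proof}

We obtain three natural linear maps
\begin{align*}
\epsilon_*&:C_nGX'\to C_nGX, & g&\mapsto d_{n+1}g,\\
\eta&:C_nGX\to C_nGX', & g&\mapsto s_ng,\\
\kappa&:C_nGX'\to C_{n+1}GX, & g&\mapsto(-1)^{n+1}g.
\end{align*}
The first is $CG\epsilon$. The other two preserve degenerate simplices by
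Lemma~\ref{lem:dec} and, in the case of $\eta$, the identity
$s_ns_j=s_js_{n-1}$ for $j<n$. Since $d_{n+1}s_n=\Id$, and since the
boundaries in $CGX$ and $CGX'$ differ only by the last face,
\begin{equation}\label{eq:cone}
\epsilon_*\eta=\Id,\qquad
\partial\kappa+\kappa\partial=\epsilon_*\quad\text{in degrees }n\ge1.
\end{equation}

\begin{theorem}\label{thm:homotopy}
Define $\Phi_n^X:C_nGX\to C_{n+1}GX$, for all $0$-reduced $X$ at once, by
$\Phi_0^X=0$ and
\[
\Phi_n^X=\kappa\,R_n^{X'}\eta,\qquad\text{where}\quad
R_n^X=\phi\psi-\Id-\Phi^X_{n-1}\partial\qquad(n\ge1).
\]
Then $\Phi$ is natural and $\partial\Phi+\Phi\partial=\phi\psi-\Id$.
\end{theorem}

\begin{proof}
By induction, $R_n$ and $\Phi_n$ are sums of composites of natural maps, and so
are natural. In degree zero $\phi$ is bijective and $\psi\phi=\Id$, so
$\phi\psi=\Id$ and the homotopy identity holds. Suppose that it holds in
degree $n-1$ for all $X$. Then, with $\Phi_{-1}=0$,
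\[
\partial R_n=(\phi\psi-\Id-\partial\Phi_{n-1})\partial
=\Phi_{n-2}\partial\partial=0 .
\]
By \eqref{eq:cone} and the naturality of $R_n$ with respect to $\epsilon$,
\[
\partial\Phi_n^X=\partial\kappa R_n^{X'}\eta=\epsilon_*R_n^{X'}\eta
=R_n^X\epsilon_*\eta=R_n^X,
\]
which is the identity in degree $n$.
\end{proof}

Propositions \ref{prop:phi}, \ref{prop:psi} and \ref{prop:retract} and
Theorem~\ref{thm:homotopy} give the natural strong deformation retraction, and
Lemmas \ref{lem:sz} and \ref{lem:ht}, which are used nowhere else, show that
its two homomorphisms are those of Szczarba and of Hess and Tonks. This proves
the theorem of the introduction.

\begin{remark}
The group $U$ is the group of units of the simplicial ring that the Dold--Kan
correspondence associates with $\ccobar X$; see \cite{ss}. The cochain $t$ is a
Maurer--Cartan element on a simplex, as in the nerve of a differential graded
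algebra \cite[\S8]{bg}, and Lemma~\ref{lem:gauge} says that $u_a$ is a gauge
trivialisation of it on $\Delta[a,m]$. The principle that such a nerve deloops
a simplicial group of degree zero cycles is familiar for Lie algebras; see for
instance \cite{berglund}. We have not seen it used to obtain $\psi$.
\end{remark}

\begin{remark}
The map $\kappa$ is a cone on the last vertex, as is the contraction of Morace
and Prout\'e \cite{mp} on which \cite{ht} relies. The gain here is that $X'$
is a functor of $X$. An element of $GX$ never has to be lifted to a model, so
there is no need to ask whether the lifts are compatible with cancellation in
words. For other relations between d\'ecalage and the loop group, see
Stevenson \cite{stevenson}.
\end{remark}

\end{document}
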